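# The Kostochka–Yancey bound holds for dicritical digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka and Stiebitz conjectured that every $k$-dicritical digraph on $n$ vertices has at least $(k-\frac2{k-1})n-\frac{k(k-3)}{k-1}$ arcs, with equality only for bidirected graphs. The conjecture was open for every $k\ge5$. We prove it. We also show that for $k\ge5$ a $k$-dicritical digraph that is not bidirected exceeds the bound by at least $1$, which is best possible.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. A *digon* is a pair of opposite arcs, and an arc is *simple* if it lies in no digon. A digraph is *bidirected* if it has no simple arc. The *dichromatic number* is the least number of colours in a vertex colouring with no monochromatic directed cycle. A digraph is *$k$-dicritical* if its dichromatic number is $k$ and every proper subdigraph has smaller dichromatic number. The bidirected $k$-dicritical digraphs correspond exactly to the $k$-critical graphs.

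Let $f_k(n)$ be the least number of edges of an $n$-vertex $k$-critical graph, and $d_k(n)$ the least number of arcs of an $n$-vertex $k$-dicritical digraph. Put
$$M_k(n)=\Big(k-\frac2{k-1}\Big)n-\frac{k(k-3)}{k-1}.$$
For $k\ge4$, Kostochka and Yancey [7] proved that $2f_k(n)\ge M_k(n)$. Equality holds when $n\equiv1\pmod{k-1}$, and $2f_k(n)=M_k(n)+O_k(1)$ in general. They later showed that the graphs attaining the bound are exactly the $k$-Ore graphs [8].

Kostochka and Stiebitz [6] conjectured that digraphs cannot be sparser. We quote the conjecture as stated in [4].

**Conjecture.** Every $k$-dicritical digraph on $n$ vertices has at least $M_k(n)$ arcs, and equality holds only if it is bidirected.

The best previous results are as follows.

* The conjecture holds for $k\le3$; see [4, 6].
* For $k=4$, Kostochka and Stiebitz [6] proved the inequality. Havet, Picasarri-Arrieta and Rambaud [4] settled the case of equality, showing that non-bidirected examples have at least $M_4(n)+\frac13$ arcs.
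* For $k\ge5$, Aboulker and Vermande [1] proved that $d_k(n)\ge(k-\frac12-\frac1{k-1})n-k(\frac12-\frac1{k-1})$.
* Picasarri-Arrieta and Stiebitz [9] determined $d_k(n)$ for $n\le2k-1$.

We prove the conjecture in a stronger form.

**Theorem 1.** *Let $k\ge4$ and let $D$ be a $k$-dicritical digraph on $n$ vertices. Then $D$ has at least $M_k(n)$ arcs. If $D$ is not bidirected, it has at least $M_k(n)+1$ arcs when $k\ge5$, and at least $M_4(n)+\frac23$ arcs when $k=4$.*

**Corollary 2.** *Let $k\ge4$.*

1. *The $k$-dicritical digraphs with exactly $M_k(n)$ arcs are the bidirected $k$-Ore graphs.*
2. $\lim_{n\to\infty}d_k(n)/n=k-\frac2{k-1}$.
3. *If $f_k(n)=\lceil M_k(n)/2\rceil$, then $d_k(n)=2f_k(n)$. This covers all $n\ge k$ with $n\equiv1\pmod{k-1}$, and all $n\ge6$ when $k=4$.*

The term $+1$ in Theorem 1 is sharp (Section 9). Kostochka and Stiebitz also conjectured that $d_k(n)=2f_k(n)$ for every $n\ge k+2$; see [9]. We do not prove this finer statement in the remaining cases, where $f_k(n)$ itself is generally unknown.

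**Method.** Dicolouring is the directed analogue of vertex arboricity, and we use the potential method, which was applied to vertex arboricity by Bradshaw, Kostochka and Xiang [3]. They strengthen the induction by adding to the potential a correction for parallel edges; our correction is for simple arcs. They then colour a set of small potential, absorb an obstruction to extending the colouring, and charge the boundary edges to the potential. The resulting gap lemmas control the vertices of minimum degree.

The underlying potential, the contraction of colour classes, clusters and cloning come from [7]. Contraction was used for digraphs in [1, 4, 6].

The proof in [7] excludes all nontrivial sets of small potential. That step loses a factor of two for digraphs, since separating two vertices costs a digon and may gain only one arc. We therefore allow such sets. We show that vertices of small degree can be attached to them only in a tree-like way, which is enough to do the final count block by block.

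## 2. Set-up

Fix $q=k-1\ge3$. A *colouring* uses $q$ colours and has no monochromatic directed cycle. *Critical* means $k$-dicritical. Every non-colourable digraph has a critical subdigraph.

We write $|F|$ and $\|F\|$ for the numbers of vertices and arcs of $F$. We put $N(v)=N^+(v)\cup N^-(v)$, $N[v]=N(v)+v$, $d(v)=d^+(v)+d^-(v)$ and $d_{\min}(v)=\min\{d^+(v),d^-(v)\}$. A *clique* is a set of vertices pairwise joined by digons, and $K_s$ is the complete digraph on $s$ vertices.

Every critical digraph $F$ has the following standard properties.

* **(C1)** In every colouring of $F-v$, each colour appears on $N^+(v)$ and on $N^-(v)$. In particular, $d_{\min}(v)\ge q$.
* **(C2)** The underlying graph of $F$ is connected and has no cut vertex.
* **(C3)** A vertex with a simple in-arc has a simple out-arc.

For (C1), a missing colour could be given to $v$. For (C2), permute the colours on one side. For (C3), let $uv$ be simple. A colouring of $F-uv$ gives a monochromatic cycle of $F$ through $uv$, and the next arc of this cycle is simple.

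Define
$$\alpha=q+1-\tfrac2q,\qquad \kappa=q-3+\tfrac2q,\qquad \eta=\min\{1,\kappa\}.$$
Then $\alpha>3$ and $\alpha+\kappa=2q-2$. Also, $0<\kappa<2$ for $q\le4$ and $\kappa>2$ for $q\ge5$. Let $\sigma(F)=0$ if $F$ is bidirected and $\sigma(F)=\eta$ otherwise. The two *potentials* of $F$ are
$$\pi(F)=\alpha(|F|-1)-\|F\|,\qquad \rho(F)=\pi(F)+\sigma(F).$$
Theorem 1 says exactly that $\rho(F)\le-2$ for every critical $F$.

Adding an arc never increases $\rho$. Making a pair of vertices into a digon decreases $\rho$ by at most $2$. Since $\pi(K_s)=(s-1)(\alpha-s)$,
$$\pi(K_1)=0,\quad \pi(K_s)>\kappa\ \ (2\le s<q),\quad \pi(K_q)=\kappa,\quad \pi(K_{q+1})=-2. \tag{1}$$

Vertices $u,v$ are *twins* if $N^+(u)+u=N^+(v)+v$ and $N^-(u)+u=N^-(v)+v$. Compare digraphs lexicographically by
$$(\text{number of vertices},\ \text{number of arcs},\ \text{number of simple arcs},\ -\,\text{number of pairs of twins}).$$
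Suppose Theorem 1 fails, and let $D$ be a critical digraph with $\rho(D)>-2$ that is least in this order. Then:

* **(M)** Every non-colourable digraph smaller than $D$ has a critical subdigraph $W$ with $\rho(W)\le-2$.

Let $V=V(D)$. For $R\subseteq V$, write $\pi(R)$ for $\pi(D[R])$, and similarly for $\rho$ and $\sigma$. By (1), $D\ne K_{q+1}$. So $|V|\ge q+2$ and $D$ has no $(q+1)$-clique. Everything we prove also holds with all arcs reversed.

A vertex of $D$ is *low* if it is incident with exactly $q$ digons and no other arcs.

## 3. Sets of small potential

A *clump* is a set $R\subsetneq V$ with $|R|>q$ and $\rho(R)\le\kappa$. By (1), a set $R\subsetneq V$ with $|R|\ge2$ and $\rho(R)\le\kappa$ is a clump or a $q$-clique.

Let $R$ be a clump, and take a colouring of $D[R]$ with classes $R_1,\dots,R_q$, some possibly empty. Form $Y$ from $D$ by replacing each $R_i$ with one vertex $x_i$, deleting loops, merging parallel arcs, and making $\{x_1,\dots,x_q\}$ a clique.

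The digraph $Y$ is not colourable. Otherwise, give each $R_i$ the colour of $x_i$; these $q$ colours are distinct. A monochromatic cycle of $D$ cannot lie inside one $R_i$, so it would yield a monochromatic cycle of $Y$.

By (M), $Y$ has a critical subdigraph $W$ with $\rho(W)\le-2$. Put $X=V(W)\cap\{x_1,\dots,x_q\}$ and $U=V(W)\setminus X$. Both sets are nonempty. We call $R'=R\cup U$ an *extension* of $R$. Counting arcs gives
$$\pi(R')=\pi(R)+\pi(W)-\pi(K_{|X|})-\lambda. \tag{2}$$
Here the *loss* $\lambda$ is the sum of two nonnegative integers:

* the number of arcs of $D[R']$ with an end in $U$, minus the number of arcs of $W$ with an end in $U$;
* the number of arcs of $Y[X]$ missing from $W$.

**Lemma 3.**

(a) *In every extension of a clump $R$ we have $|X|=1$. If a vertex of $U$ is joined to $R$ by at least two digons, then $\rho(R)>2$.*

(b) *If $R\subsetneq V$ and $u,v\in R$ are distinct, then some colouring of $D[R]$ gives $u$ and $v$ different colours.*

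(c) *If $R\subsetneq V$ and $|R|\ge2$, then $\pi(R)>0$.*

*Proof.* We first show that
$$\pi(R)>-\eta\quad\text{whenever }R\subsetneq V\text{ and }|R|\ge2. \tag{3}$$
A largest counterexample $R$ is a clump. By (2), an extension has $\pi(R')\le-2-\eta$. So $R'=V$ by maximality, and $\rho(D)\le-2$, a contradiction.

Now take any extension of any clump $R$. Put $\mu=2$ if $|X|=1$ and some $y\in U$ is joined to $R$ by at least two digons. Put $\mu=0$ otherwise. Then $\lambda\ge\mu$. We claim that
$$\rho(R)>\pi(K_{|X|})+\mu. \tag{4}$$
If not, (2) gives
$$\pi(R')\le-2-\sigma(R)-\sigma(W)-(\lambda-\mu).$$
By (3), $R'=V$. Since $\rho(D)>-2$, it follows that $D$ is not bidirected, that $D[R]$ and $W$ are bidirected, and that $\lambda=\mu$.

Thus $W[X]$ is complete and $W[U]=D[U]$. The arcs of $D$ between $R$ and $U$ correspond bijectively to the arcs of $W$ between $X$ and $U$, with one exception: if $\mu=2$, there is one extra digon $yr$ with $r\in R$. In that case $y$ has no simple arc.

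Some $u\in U$ has a simple arc to or from a class $R_i$. This arc corresponds to an arc of a digon $ux_i$ of $W$. Hence the arcs between $u$ and $R_i$ are exactly $r_1u$ and $ur_2$, for some $r_1\ne r_2$.

Colour $W$ minus the digon $ux_i$, and transfer the colours to $U$ and to the classes represented in $X$. Give the other classes the colours not used on $X$, one each. If $\mu=2$ and $r$ lies in one of these other classes, arrange that $r$ and $y$ get different colours; this is possible as $q-1\ge2$. Each class is independent, since $D[R]$ is bidirected. So only $r_1u$ and $ur_2$ can be monochromatic, and $D$ is colourable. (For $k=4$ a similar argument appears in [4].) This contradiction proves (4).

Since $\rho(R)\le\kappa$, (1) and (4) give (a). They also give $\rho(S)>0$ for every $S\subsetneq V$ with $|S|\ge2$.

For (b), make $uv$ a digon in $D[R]$. If the result were not colourable, (M) would give $S\subseteq R$ with $|S|\ge2$ and $\rho(S)\le0$.

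For (c), suppose $\pi(R)\le0$. Then $\rho(R)\le\eta\le\kappa$, and $R$ is a clump by (1). By (C2), two vertices of $R$ have neighbours outside $R$. Colour them differently and extend. By (2) and (3), $R'=V$. Since $|X|=1$, we have $\lambda\ge1$. So $\pi(D)\le-3$, a contradiction. ∎

The unique class represented in $X$ is the *active class* of the extension. By (2), $\rho(R')<\rho(R)$, so $R'$ is a clump unless $R'=V$.

**Lemma 4.** *Let $R$ be a clump.*

(a) *Every $y\notin R$ has at least $q-1$ out-neighbours and at least $q-1$ in-neighbours outside $R$.*

(b) *If some $y\notin R$ is joined to $R$ by at least two digons, then $\rho(R)>2$, and hence $q\ge5$.*

(c) *In any extension of $R$, a low vertex $u\in U$ has all its neighbours in $R'$, and any neighbour of $u$ in $R$ lies in the active class.*

*Proof.* For (a) and (b), extend repeatedly until the step at which $y\in U$. The value of $\rho$ only decreases along the way. At that step, $y$ has at least $q$ out-neighbours and $q$ in-neighbours in $W$, while $|X|=1$. This gives (a), and Lemma 3(a) gives (b).

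In (c), $u$ has degree $2q$ in $D$ and at least $2q$ in $W$. So all its arcs survive in $W$. ∎

**Lemma 5.** *Let $R\subsetneq V$ and let $u,v,w\in R$ be distinct. Suppose every colouring of $D[R]$ gives $u$ the colour of $v$ or of $w$. Then there is $S$ with $\{u,v,w\}\subseteq S\subseteq R$ and $\rho(S)\le2$. If $q\ge5$, no vertex outside $S$ is joined to $S$ by two digons.*

*Proof.* Make $uv$ and $uw$ digons in $D[R]$, and apply (M). The vertex set $S$ of the critical subdigraph has $\rho(S)\le2$. If $S$ missed one of $u,v,w$, then $\rho(S)\le0$, contrary to Lemma 3(c). If $q\ge5$, then $S$ is a clump and Lemma 4(b) applies. ∎

A *thread* is a path of digons, with distinct ends and nonempty interior, such that

* its first and last internal vertices are low, and
* of any two consecutive internal vertices, at least one is low.

An *ear* of $R$ is a thread whose ends lie in $R$ and whose interior avoids $R$. We use the following observation.

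* **(O)** Let $R'$ be an extension of a clump $R$, and let $P$ be a thread whose interior avoids $R$. If $v,w$ are consecutive on $P$, with $v\in R'$ and $w\notin R'$, and $w$ is internal, then $w$ is low.

Indeed, either $v$ is an end of $P$, or $v\in U$ and $v$ is not low by Lemma 4(c). In particular, if both ends of $P$ lie in $R'$ but $P$ is not contained in $R'$, then $R'$ is a clump with an ear.

**Lemma 6.** *No clump has an ear.*

*Proof.* Let $R$ be a largest clump with an ear $P$. Colour the ends of $P$ differently, using Lemma 3(b), and extend. One end is not in the active class. By Lemma 4(c), its low neighbour on $P$ is not in $R'$. By (O), $R'$ is a larger clump with an ear. ∎

The next lemma is our main source of clumps.

**Lemma 7.** *Let $y\in V$, and let $N\subseteq V-y$ be a set of $q$ vertices that is not a clique. Suppose every colouring of $D-y$ uses all colours on $N$. Form $D'$ from $D-y$ by adding a vertex $y'$ joined by digons to $N$. If $D'$ is smaller than $D$, there is a clump $R$ with $N\subseteq R\subseteq V-y$ such that*

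* *each low vertex of $R\setminus N$ has no neighbour outside $R$, and*
* *each low vertex of $N$ has at most one neighbour outside $R$.*

*Proof.* The digraph $D'$ is not colourable, so (M) gives a critical $W\subseteq D'$ with $\rho(W)\le-2$. It contains $y'$, and by (C1) it contains all $2q$ arcs at $y'$. For $R=V(W)-y'$,
$$\rho(R)\le\rho(W-y')=\rho(W)-\alpha+2q\le\kappa.$$
As $N\subseteq R$, the set $R$ is not a clique, so it is a clump. The last two assertions follow from (C1) applied to $W$. ∎

## 4. Vertices of small degree

Call a vertex *high* if its degree is at least $2q+2$. Call it *thin* if it is neither low nor high.

**Lemma 8.** *Let $y$ be thin. If $d^+(y)=q$, then $N^+(y)$ is a clique, and likewise for $d^-$ and $N^-$. Moreover, $y$ lies in no digon.*

*Proof.* One of $d^+(y),d^-(y)$ equals $q$. By symmetry, assume $d^+(y)=q$, and put $K=N^+(y)$.

Suppose $K$ is not a clique. By (C1), Lemma 7 applies with $N=K$: the digraph $D'$ has fewer arcs than $D$, or equally many arcs and fewer simple arcs. We get a clump that avoids $y$ and contains $N^+(y)$, contrary to Lemma 4(a). So $K$ is a clique.

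Now suppose $y$ lies in $j\ge1$ digons. Let $Z\subseteq K$ be the set of heads of simple arcs leaving $y$. Let $I$ be the set of tails of simple arcs entering $y$. Then $I\cap K=\emptyset$ and $|I|\le q+1-j\le q$. By Lemma 3(c),
$$0<\pi(K+y)=\kappa+\alpha-q-j=q-2-j,$$
so $|Z|=q-j\ge3$.

For nonempty $S\subseteq V-y$, put $g(S)=\pi(S)-|S\cap I|$. If $|S\cap I|\ge3$, then $S$ is not a clump by Lemma 4(a), and so
$$\pi(S)\ge\kappa-1>q-4. \tag{5}$$
If $|S\cap I|\le2$, then $g(S)\ge-2$. Hence $g(S)>-4$ in all cases.

For $z\in Z$, add to $D-y$ all missing arcs from $I$ to $z$. The result is not colourable. Indeed, given a colouring, give $y$ the colour of $z$. Since $K$ is a clique, a monochromatic cycle of $D$ must contain a path $wyz$ with $w\in I$. Replacing this path by the arc $wz$ contradicts the choice of colouring.

Let $W_z$ be a critical subdigraph given by (M), and let $R_z$ be its vertex set. Then $z\in R_z$ and $g(R_z)\le-2$. Lemma 3(c) gives $|R_z\cap I|\ge3$, and then (5) gives $|R_z\cap I|\ge q-1$. So any two of the sets $R_z$ intersect.

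We claim that $R_z\cap K=\{z\}$. Suppose $s=|R_z\cap K|\ge2$, and put $i=|R_z\cap I|$. Let $F$ be the subdigraph of $D$ on $R_z\cup K\cup\{y\}$ formed by the arcs of $W_z$ that lie in $D$, the arcs inside $K$, and the arcs between $y$ and $R_z\cup K$. Then
$$\pi(F)\le\pi(W_z)+i+\big(\kappa-\pi(K_s)\big)+(\alpha-q-j-i)<\pi(W_z).$$
By Lemma 3(c), $F$ spans $D$. If $W_z$ is not bidirected, then $\pi(D)<-2-\eta$, a contradiction. So $W_z$ is bidirected. Take $z'\in Z-z$. By (C3), $D$ has a simple arc $z'v$, and $v\notin K+y$. The arc $vz'$ is neither in $D$ nor among the added arcs, so $z'v$ is not in $W_z$. Hence $\pi(D)\le\pi(F)-1<-3$, again a contradiction. This proves the claim.

For intersecting sets $S,T$, the value $g(S\cup T)$ equals $g(S)+g(T)-g(S\cap T)$ minus the number of arcs between $S\setminus T$ and $T\setminus S$. Take distinct $z_1,z_2,z_3\in Z$. Counting the digons between them, we get
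$$g(R_{z_1}\cup R_{z_2})<-2-2+4-2=-2,$$
$$g(R_{z_1}\cup R_{z_2}\cup R_{z_3})<-2-2+4-4=-4.$$
This contradicts $g>-4$. ∎

## 5. Clusters

**Lemma 9.** *Two low vertices in a common $q$-clique are twins.*

*Proof.* Let $u,v$ be low vertices of a $q$-clique $K$, and let $u',v'$ be their neighbours outside $K$. If $u'\ne v'$, colour $D-u-v$ so that $u'$ and $v'$ differ. Two colours are missing from $K-u-v$. They can be assigned to $u$ and $v$ so that $u$ differs from $u'$ and $v$ from $v'$. This colours $D$. ∎

A *cluster* is a twin class of low vertices. For a cluster $T$, let $N[T]$ be the common closed neighbourhood of its vertices, and let $N(T)=N[T]\setminus T$.

The set $N[T]$ has $q+1$ vertices. By Lemma 3(c) and (1), at least three arcs are missing from it. Hence $|T|\le q-2$, and there is at most one vertex $y$ for which $N[T]-y$ is a clique. If such a vertex exists, it lies in $N(T)$, and we call it the *apex* of $T$. Thus $T$ has an apex exactly when its vertices lie in a $q$-clique. By Lemma 8, no vertex of $N(T)$ is thin.

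**Lemma 10.** *Let $T$ be a cluster of size $t$, and let $y\in N(T)$ be a vertex that is not its apex. Suppose $d_{\min}(y)\le q-1+t$, and $y$ is high or lies in a cluster of size at most $t$. Then Lemma 7 applies to $y$ and $N=N[T]-y$. Moreover, $d_{\min}(y)=q-1+t$, and no digon joins $y$ to another vertex of $N(T)$.*

*Proof.* Suppose a colouring of $D-y$ repeats a colour on $N$. The two vertices involved lie outside $T$. Uncolour $T$. Now $y$ has at most $q-1$ coloured out-neighbours or at most $q-1$ coloured in-neighbours, so we can colour it. Then colour $T$ greedily, which is possible because each of its vertices sees a repeated colour. This contradiction shows that all colours appear on $N$.

If $y$ is high, then $D'$ has fewer arcs than $D$. If $y$ is low, the numbers of arcs and simple arcs are unchanged. As $y'$ is a twin of the vertices of $T$, all pairs of twins not involving $y$ survive. At most $t-1$ pairs are lost and at least $t$ are gained. In both cases $D'$ is smaller than $D$, so Lemma 7 applies.

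The last assertion follows from Lemma 4(a) applied to the resulting clump. ∎

**Lemma 11.** *Let $T$ be a cluster of size $t\ge2$.*

(a) *Every $y\in N(T)$ other than the apex is high and has $d_{\min}(y)\ge q-1+t$.*

(b) *If $T$ has an apex, every other $y\in N(T)$ has $d_{\min}(y)\ge q+t$.*

(c) *If $T$ has a low apex, then $t\le q-3$.*

*Proof.* (a) Suppose $y$ is low, in a cluster $T'$ of size $t'$. If $t'\le t$, Lemma 10 gives $q=d_{\min}(y)=q-1+t$, which is false. If $t'>t$, take $x\in T$. The set $N[T']-x$ contains $y$ and a vertex of $T$, so it is not a clique by Lemma 9. Then Lemma 10, applied to $T'$ and $x$, gives $q=q-1+t'$, which is also false. So $y$ is high, and the degree bound follows from Lemma 10.

(b) The vertices of $N(T)$ other than the apex form a clique of size $q-t\ge2$. Apply the last assertion of Lemma 10.

(c) Suppose $t=q-2$, so that $q\ge4$. Write $N(T)=\{y,z_1,z_2\}$, where $y$ is the low apex. At least three arcs are missing from $N[T]$, so $y$ is adjacent to neither $z_i$. Let $b,c$ be the neighbours of $y$ outside $T$.

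Every colouring of $D-T-y$ gives $b$ the colour of $z_1$ or $z_2$. Otherwise we could give $y$ the colour of a vertex $z_i$ coloured differently from $c$, and then colour $T$ greedily. Lemma 5 gives $S\subseteq V\setminus(T+y)$ containing $b,z_1,z_2$, with $\rho(S)\le2$. Counting the digons from $y$ to $T+b$, we get
$$\rho(S\cup T\cup\{y\})\le2+\big(\kappa-\pi(K_2)\big)+\alpha-2(q-1)=3-q+\tfrac2q<0.$$
By Lemma 3(c), this set is $V$. It therefore also contains the uncounted digon $yc$, and $\rho(D)<-2$, a contradiction. ∎

## 6. A kernel lemma

The next lemma adapts to digraphs the kernel argument of [7], with the count of Kierstead and Rabern [5]. For disjoint sets $A,B$, let $e(A,B)$ be the number of digons between them.

**Lemma 12.** *Let $A$ be a set of pairwise nonadjacent low vertices. Let $B$ be a set of vertices with $d_{\min}\le q+1$, disjoint from $A$. If $A\cup B\ne\emptyset$, then $e(A,B)\le|A|+2|B|-1$.*

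*Proof.* Take a counterexample with $A\cup B$ minimal. By minimality, every $S\subseteq A\cup B$ meets at least $|S\cap A|+2|S\cap B|$ of the digons between $A$ and $B$. By Hall's theorem, we can let each vertex of $A$ *own* one of these digons incident with it, and each vertex of $B$ own two, with no digon owned twice.

For $v\in A\cup B$, let $N^*(v)$ be one of $N^+(v),N^-(v)$ of minimum size. Obtain $N'(v)$ from $N^*(v)$ by deleting the other ends of the digons owned by $v$. Then $|N'(v)|\le q-1$.

Colour $D-(A\cup B)$, and process the colours $i=1,\dots,q$ in turn. Let $S_i$ be the set of uncoloured vertices $v$ with no vertex of colour $i$ in $N^*(v)$. Start with $S=S_i$ and proceed as follows.

1. While some $b\in S\cap B$ has $N'(b)\cap S\cap A=\emptyset$, give $b$ colour $i$. Remove from $S$ the vertex $b$ and all $v$ with $b\in N'(v)$.
2. When no such $b$ remains, give colour $i$ to the vertices of $S\cap A$, one at a time.

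We claim that when a vertex $v$ receives colour $i$, no vertex of $N^*(v)$ has colour $i$. Such a vertex could only be some $b$ coloured earlier in Step 1. As $v$ stayed in $S$, we have $b\notin N'(v)$. So $v\in A$ and $v$ owns the digon $vb$. But then $v\in N'(b)\cap S\cap A$ when $b$ was coloured, a contradiction. Thus no monochromatic cycle is created.

If $v$ is uncoloured after round $i$, then colour $i$ appears on $N'(v)$. For $v\in S_i$ this follows from the procedure. For $v\notin S_i$ it holds because $N^*(v)\setminus N'(v)\subseteq A\cup B$, where colour $i$ was unused before round $i$. Since $|N'(v)|<q$, every vertex is eventually coloured, a contradiction. ∎

## 7. Discharging

Put $\delta(v)=d(v)/2$, and give each vertex the charge
$$\operatorname{ch}(v)=q(\delta(v)-\alpha)=q(\delta(v)-q-1)+2.$$
The total charge is $-q(\pi(D)+\alpha)$. This is negative, because $\pi(D)>-3$ and $\alpha>3$. Low vertices have charge $2-q$, and high vertices have charge at least $2$.

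An arc incident with a high vertex $v$ is an *outlet* of $v$ if

* its other end is low, or
* its other end is thin and $v$ lies in a $q$-clique of high vertices.

Let $m(v)$ be half the number of outlets of $v$. Call a high vertex *rich* if $\operatorname{ch}(v)\ge m(v)$, and *poor* otherwise. If $v$ is joined by digons to at least $h$ high vertices, then $m(v)\le\delta(v)-h$. Hence
$$\operatorname{ch}(v)-m(v)\ge(q-1)(\delta(v)-q-2)+h. \tag{6}$$
So every vertex with $\delta\ge q+2$ is rich, and every poor vertex has $d_{\min}\le q+1$. Also, every vertex in a $q$-clique of high vertices is rich.

Call a cluster *big* if it has size at least $3$, or has size $2$ and an apex. We apply two rules.

* **Rule 1.** Each rich vertex divides its charge equally among its outlets, if it has any, and sends it to their other ends.
* **Rule 2.** If a big cluster has a low apex, each vertex of the cluster sends $1$ to the apex.

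Each outlet of a rich vertex carries at least $\frac12$. So a rich vertex $v$ sends $\operatorname{ch}(v)/m(v)\ge1$ to each low neighbour.

**Lemma 13.** *Thin vertices and vertices of big clusters end with nonnegative charge.*

*Proof.* Let $y$ be thin with $d^+(y)=q$. By Lemma 8, $N^+(y)$ is a $q$-clique. Each of its vertices has both a digon and a simple arc, so is high. Thus $y$ receives at least $q/2$ from $N^+(y)$. The same holds for $N^-(y)$ if $d^-(y)=q$. This suffices, since $y$ starts with $2-q/2$ if $d(y)=2q+1$, and with $2-q$ if $d(y)=2q$.

Now let $T$ be a big cluster of size $t\le q-2$. We use the fact that $q(\delta-\alpha)/(\delta-h)$ is increasing in $\delta>h$ when $h<\alpha$.

Suppose $T$ has no apex, so $t\ge3$. By Lemma 11(a), the $q+1-t$ vertices of $N(T)$ have $\delta\ge q-1+t$ and are rich. Each vertex of $T$ receives at least
$$\frac{(q+1-t)(q(t-2)+2)}{q-1+t}=q-2+\frac{q(t-3)(q-1-t)}{q-1+t}\ge q-2.$$

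Suppose $T$ has an apex. By Lemma 11(b), the other $q-t$ vertices of $N(T)$ have $\delta\ge q+t$ and are rich. They form a clique, so we may take $h=q-t-1$. Each vertex of $T$ receives at least
$$\frac{(q-t)(q(t-1)+2)}{2t+1}=q-1+\frac{q\big((q-1)(t-1)-t^2\big)+1}{2t+1}.$$
If $t\le q-3$, then $(q-1)(t-1)-t^2\ge t-2\ge0$. So the vertex receives at least $q-1$, enough to pay under Rule 2 as well. If $t=q-2$, it receives at least $(q-2)\frac{2q-2}{2q-3}>q-2$, and it pays nothing by Lemma 11(c). ∎

Let $L$ be the set of low vertices outside big clusters. Let $\Gamma$ be the undirected graph whose vertices are those of $L$ together with the poor vertices. Its edges are the digons between these vertices that have at least one end in $L$. For a subgraph $Q$ of $\Gamma$, put
$$\omega(Q)=\sum_{x\in L\cap V(Q)}\deg_Q(x).$$

Let $x\in L$. A neighbour of $x$ outside $\Gamma$ is rich or lies in a big cluster. In the second case, $x$ is the apex of that cluster by Lemma 11(a). In either case the neighbour sends at least $1$ to $x$. So $x$ ends with at least $2-\deg_\Gamma(x)$.

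Poor vertices keep charge at least $2$, and all vertices outside $\Gamma$ end with nonnegative charge. The total charge is therefore at least $2|\Gamma|-\omega(\Gamma)$. To reach a contradiction, it remains to prove
$$\omega(\Gamma)\le2|\Gamma|. \tag{7}$$

## 8. The graph $\Gamma$

An edge of $\Gamma$ with both ends in $L$ is of one of three types.

* A *twin edge* joins the two vertices of a cluster of size $2$. This cluster has no apex, so all its neighbours are high by Lemma 11(a).
* A *link* joins two clusters of size $1$, each lying in a $q$-clique.
* A *plain edge* joins two clusters of size $1$, at least one of which lies in no $q$-clique.

**Lemma 14.** *Every plain edge is a bridge of $\Gamma$.*

*Proof.* Otherwise, let $C$ be a shortest cycle of $\Gamma$ containing a plain edge. It is induced in $\Gamma$. Let $y,x,v,w$ be consecutive vertices of $C$, where $w=y$ if $C$ is a triangle. We prove the following.

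> If $xy$ is plain and $x$ lies in no $q$-clique, then $v$ is low and lies in no $q$-clique, and $w$ is high.

This gives a contradiction. The edge $vx$ is then plain, and the same statement, applied one step further along $C$, says that $w$ is low.

Apply Lemma 10 to $T=\{x\}$ and $y$, and let $R$ be the clump from Lemma 7. Follow $C$ from $x$ through $y$ until it first returns to $R$, at a vertex $r$. Since $v\in R$, we have $r\ne x$. The vertex before $r$ is not low, by Lemma 6. So $r$ is low and has a neighbour outside $R$, which forces $r\in N(x)-y$. As $C$ is induced, $r=v$. Thus $v$ is low, $w$ is high, and $w\notin R$.

Suppose $v$ lies in a $q$-clique $K$. Then $x\notin K$, so $K=N[v]-x$ contains $w$. By Lemma 7, $w$ is the only neighbour of $v$ outside $R$, so $K-w\subseteq R$. Hence
$$\pi(R+w)\le\kappa+\alpha-2(q-1)=0.$$
Since $y\notin R+w$, this contradicts Lemma 3(c). ∎

**Lemma 15.** *Let $x_1x_2$ be a twin edge and $T=\{x_1,x_2\}$. If $q\le4$, then $T$ has no poor neighbour. For every $q$, the block $Q$ of $\Gamma$ containing $x_1x_2$ has $V(Q)\subseteq N[T]$, and $\omega(Q)=2|Q|-2$.*

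*Proof.* If $T$ has a poor neighbour $y$, then Lemma 10 applies to $T$ and $y$, and Lemma 4(b) gives $q\ge5$.

Suppose $Q$ has a vertex outside $N[T]$. By $2$-connectivity, $\Gamma$ has a path $P_0$ between two poor vertices $y,y_0\in N(T)$ whose interior is nonempty and avoids $N[T]$. This path is a thread. Call a clump $R$ *good* if $T\subseteq R$, $y\notin R$, and some thread from $y$ to a vertex of $R\setminus T$ has its interior outside $R$.

The clump $R_0$ given by Lemma 10 for $T$ and $y$ is good. Indeed, $y_0\in R_0$, and each low internal vertex of $P_0$ that lies in $R_0$ has all its neighbours in $R_0$. So the vertex after $y$ is outside $R_0$, and the first vertex of $P_0$ in $R_0$ is not low. The initial segment ending at that vertex is the required thread.

Let $R$ be a largest good clump, with a thread $P$ from $y$ to $r\in R\setminus T$. The vertex $y\notin R$ is joined by digons to $x_1$ and $x_2$. So by Lemma 5, some colouring of $D[R]$ gives $r$ a colour different from those of $x_1$ and $x_2$. Let $R'$ be an extension for this colouring.

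If $y\notin R'$, then the low vertex after $y$ on $P$ is outside $R'$, by Lemma 4(c). By (O), the segment of $P$ from $y$ to its first vertex in $R'$ is a thread. Then $R'$ is a larger good clump, a contradiction.

So $y\in U$. Assume by symmetry that $d^+(y)\le q+1$. In $W$, the vertex $y$ has at least $q$ out-neighbours, of which at most $q-1$ lie in $U$. Hence exactly $q-1$ lie in $U$, the only out-neighbours of $y$ in $R$ are $x_1$ and $x_2$, and one of these is in the active class. So $r$ is not in the active class. By Lemma 4(c), its low neighbour on $P$ is outside $R'$. By (O), $R'$ is a clump with an ear, contrary to Lemma 6.

Thus $Q$ consists of $T$ and $|Q|-2$ poor vertices, each adjacent in $Q$ to exactly $x_1$ and $x_2$. This gives $\omega(Q)=2|Q|-2$. ∎

Let $xy$ be a link, with $q$-cliques $K\ni x$ and $K'\ni y$. By Lemmas 8 and 9, the vertices of $K-x$ and $K'-y$ are high. Hence $N(x)=K-x+y$ and $N(y)=K'-y+x$.

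**Lemma 16.** *In this situation, suppose $z\in K-x$ is poor. Then $N(z)=(K-z)\cup\{b,c\}$ for two low vertices $b,c\notin K$, and $q\le4$.*

*Proof.* By (6) with $h=q-2$, we have $\delta(z)=q+1$, and so $2<m(z)\le3$. Being poor, $z$ lies in no $q$-clique of high vertices. So $m(z)$ is the number of its low neighbours, and the description of $N(z)$ follows.

We have $y\notin\{b,c\}$. Otherwise $z\in K'$, and since all high neighbours of $z$ lie in $K$, we get $K'-y=K-x$. Then $K+y$ would be a $(q+1)$-clique.

In a colouring of $D-x$, the vertices of $N(x)$ have distinct colours by (C1). So $y$ has the colour of $b$ or $c$, since otherwise we could recolour $z$ with the colour of $y$. Lemma 5 gives a set $S\subseteq V-x$ containing $y,b,c$. If $z\notin S$, then $z$ is joined to $S$ by two digons. If $z\in S$, then $x$ is. By Lemma 5, $q\le4$. ∎

**Proof of (7) for $q\ge5$.** By Lemmas 14 and 16, all plain edges and links are bridges. We check that $\omega(Q)\le2(|Q|-1)$ for every block $Q$ with an edge.

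This is clear if $Q$ is a single edge, and Lemma 15 gives it if $Q$ contains a twin edge. In any other block, $A=L\cap V(Q)$ is a nonempty set of pairwise nonadjacent vertices. With $B=V(Q)\setminus A$, Lemma 12 gives
$$\omega(Q)=e(A,B)\le|A|+2|B|-1\le2|Q|-2.$$
The sum of $|Q|-1$ over all blocks is at most $|\Gamma|$, so (7) follows.

**Proof of (7) for $q\le4$.** By Lemmas 14 and 15, all plain edges and twin edges are bridges. Delete them; each contributed $2$ to $\omega(\Gamma)$. The deleted edges form a forest on the components of the remaining graph. It therefore suffices to prove that each component $Q$ has $\omega(Q)\le2|Q|$, and that $\omega(Q)\le2|Q|-2$ if $Q$ is incident with a deleted edge.

Partition $V(Q)$ into four sets:

* $\Lambda$, the ends of links;
* $A$, the other low vertices, which are pairwise nonadjacent;
* $B_2$, the poor vertices with a neighbour in $\Lambda$;
* $B_1$, the other poor vertices.

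With $B=B_1\cup B_2$, we have $\omega(Q)=|\Lambda|+e(\Lambda,B_2)+e(A,B)$. Define
$$s_1=3|\Lambda|-e(\Lambda,B_2),\qquad s_2=4|A|-e(A,B),$$
$$s_3=3|B_2|-e(\Lambda\cup A,B_2),\qquad s_4=|A|+3|B_1|-e(A,B_1).$$
We have $s_1,s_2\ge0$ because $q\le4$. Lemma 16 gives $s_3\ge0$, and Lemma 12 gives $s_4\ge0$. Moreover,
$$3\big(2|Q|-\omega(Q)\big)=s_1+s_2+2s_3+2s_4. \tag{8}$$
So $\omega(Q)\le2|Q|$.

Suppose a deleted edge has an end $a$ in $Q$. Then $a\in A$, so $s_2\ge1$, and Lemma 12 gives $s_4\ge|B_1|+1$. If $\omega(Q)>2|Q|-2$, then (8) forces $s_1=s_3=0$ and $s_2=s_4=1$. Hence $B_1=\emptyset$, $A=\{a\}$, and $a$ has three neighbours in $B_2$.

Since $s_1=0$, every neighbour in $D$ of a vertex of $\Lambda$ lies in $Q$. Together with $s_3=0$ and Lemma 16, this shows the same for the vertices of $B_2$. But $a$ has a neighbour outside $Q$. So $a$ is a cut vertex of $D$, contrary to (C2).

This proves (7) and completes the proof of Theorem 1. ∎

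## 9. The corollary and sharpness

*Proof of Corollary 2.* Part 1 follows from Theorem 1 and the characterisation in [8]. Part 2 follows from
$$M_k(n)\le d_k(n)\le2f_k(n)=M_k(n)+O_k(1).$$

For part 3, suppose $f_k(n)=\lceil M_k(n)/2\rceil$. Then $2f_k(n)<M_k(n)+2$. For $k=4$ we even have $2f_4(n)\le M_4(n)+\frac43$, since $M_4(n)/2=(5n-2)/3$. By Theorem 1, every non-bidirected $k$-dicritical digraph on $n$ vertices has more than $2f_k(n)-1$ arcs. Bidirected ones have at least $2f_k(n)$ arcs by definition, so $d_k(n)=2f_k(n)$. The hypothesis holds in the listed cases by [7]. ∎

For sharpness, take disjoint digraphs $D_1,D_2$ with arcs $uv_1$ in $D_1$ and $v_2w$ in $D_2$. Their *directed Hajós join* is obtained by deleting these two arcs, identifying $v_1$ with $v_2$, and adding the arc $uw$. If $k\ge3$ and both $D_i$ are $k$-dicritical, then so is the join [2, Theorem 2].

Let $D_1,D_2$ be bidirected $k$-Ore graphs with $n_1$ and $n_2$ vertices. Their join is not bidirected, has $n=n_1+n_2-1$ vertices, and has
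$$M_k(n_1)+M_k(n_2)-1=M_k(n)+1$$
arcs. So for $k\ge5$, the bound for non-bidirected digraphs in Theorem 1 is attained for every $n\ge2k-1$ with $n\equiv1\pmod{k-1}$.
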